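\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite-group symmetry and $Z_n$ Berry phase of bosonic clusters and ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two reflections combined with complex conjugation are known to quantize a Berry phase of the bosonic two-leg ladder into $Z_4$. We solve the corresponding problem for an arbitrary finite symmetry group $G$ of a locally twisted cluster. A loop in the twist space has a quantized Berry phase if and only if its signed images under the group cancel. If $G$ acts freely on the cluster and time reversal is present, the finest possible quantization is $Z_n$, where $n$ is the least common multiple of the orders of the cyclic and dihedral quotients of subgroups of $G$. Without antiunitary symmetry, $n$ is the exponent of $G$. Explicit loops attain these values. They give $Z_8$, $Z_{24}$ and $Z_{60}$ Berry phases for the groups $D_4$, $O$ and $I$, whereas three commuting reflections cannot give $Z_8$. Subtracting a fraction of the Berry flux restores $Z_{|G|}$ for every group, with no need for time reversal. For the ladder, we show by exact examples that the $Z_4$ Berry phase can jump by $\pi$ while the bulk gap stays open, so that at most its $Z_2$ part is a bulk invariant.
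\end{abstract}

\maketitle

\section{Introduction}

Optical superlattices and synthetic dimensions allow interacting atoms to be arranged in ladders and in arrays of small clusters \cite{Ozawa2019,Nascimbene2012}. The symmetry of such a cluster can be designed, and it need not be cyclic.

These lattices are natural hosts of symmetry-protected topological (SPT) phases \cite{Pollmann2012,Chen2013}. A widely used probe is the Berry phase of the many-body ground state under a local twist. It is quantized into $Z_2$ by an antiunitary symmetry \cite{Hatsugai2006} and into $Z_Q$ by a cyclic permutation of $Q$ sites \cite{Hatsugai2011}. The cyclic construction has been extended to SU($N$) chains \cite{Kariyado2018,HK2023} and to higher-order phases \cite{Araki2020,Mizoguchi2019}. For an eight-site cubic cell, Ref.~\cite{Araki2020} obtained $Z_4$. Kuno and Hatsugai \cite{KH} then found a $Z_4$ Berry phase in a Bose-Hubbard ladder whose point group, $Z_2\times Z_2$, has no element of order four. These constructions proceed case by case. To our knowledge, neither the finest quantization allowed by a given group nor the optimality of the known loops has been established.

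In this work, we settle both questions for a finite group $G$ that permutes the cluster sites freely. The results are the following.

(A) A loop has a quantized Berry phase if and only if its images under the symmetry group cancel when antiunitary elements are counted with a minus sign. This does not require a free action.

(B) For a free action, every quantized Berry phase is a multiple of $2\pi/n$, with $n$ given by Eq.~(\ref{n}). An explicit loop gives $2\pi M/n$ for a decoupled cluster of $M$ bosons. With time reversal, $n=|G|$ holds exactly when every Sylow subgroup of $G$ is cyclic or dihedral. The result of Ref.~\cite{KH} is the case of the dihedral group of order four.

(C) For any action, a Berry phase corrected by a fraction of the Berry flux measures $M$ modulo the greatest common divisor of the orbit sizes, and this is optimal. On the ladder it extends the $Z_4$ invariant to systems with no antiunitary symmetry.

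(D) The $Z_4$ Berry phase of the ladder is not a bulk invariant. At the densities $\bar n=1/4$, $1/2$ and $3/4$, we give symmetric paths with a size-independent gap whose ends have Berry phases $0$ and $\pi$. Twice the Berry phase equals the Zak phase under an additional gap condition.

Some ingredients are known. Berry phases on symmetric loops have been expressed by symmetry eigenvalues in Refs.~\cite{Fang2012,Shiozaki2017}, and our cyclic loops are those of Ref.~\cite{Hatsugai2011} in a more general setting. Subtracting a flux is a standard way to represent a torsion invariant \cite{Freed1986}, and a $Z_2$ version for symmetric families appears in Ref.~\cite{Shiozaki2025}. A jump of a $Z_2$ Berry phase through a level crossing at finite twist was seen in Ref.~\cite{Maruyama2011}. The value $\pm\pi/2$ found for diagonal cuts in Ref.~\cite{Kariyado2015} concerns a different twist and is outside our setting.

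The paper proceeds as follows. Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:quant}, we derive (A)--(C), leaving the necessity in (A) to the Appendix. Section~\ref{sec:ladder} treats (D), and Sec.~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

We consider a fixed number of bosons on a finite lattice of any dimension, and single out a cluster of sites $j=1,\dots,N$. The twisted Hamiltonian is
\begin{align}
H(\phi)&=V_\phi H_{\rm in}V_\phi^\dagger+H_{\rm out},\nonumber\\
V_\phi&=\exp\Big(i\sum_{j=1}^N\phi_jn_j\Big).
\label{H}
\end{align}
Here $H_{\rm in}$ acts on the cluster and conserves its particle number. The term $H_{\rm out}$ contains everything else, including the coupling to the other sites. Both may contain arbitrary interactions. A common shift of all $\phi_j$ has no effect, so the twist lives on the torus
\begin{equation}
X=(\mathbb R/2\pi\mathbb Z)^N/\text{(common shift)}.
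\end{equation}
The \emph{cluster limit} is the case in which $H_{\rm out}$ does not act on the cluster.

Our main example is the periodic ladder of Ref.~\cite{KH},
\begin{align}
H_{\rm BHM}=&-\sum_x\Big[J_v b^\dagger_{x,+}b_{x,-}
+\sum_{y=\pm}J_x b^\dagger_{x+1,y}b_{x,y}+{\rm h.c.}\Big]\nonumber\\
&+\frac U2\sum_{x,y}n_{x,y}(n_{x,y}-1)
+\frac{U_{in}}2\sum_x n_{x,+}n_{x,-}.
\label{BHM}
\end{align}
The rungs are at half-integer $x$ modulo an even $L\ge4$, and there are $2L\bar n$ bosons. The leg hopping $J_x$ alternates between $J_h$ on ``A plaquettes'' and $J_{\rm int}$ on ``B plaquettes.''

The cluster is the A plaquette at the origin, with sites $1=(-\frac12,+)$, $2=(-\frac12,-)$, $3=(\frac12,-)$ and $4=(\frac12,+)$. We take $H_{\rm in}$ to be the hopping on its four links. The term $b^\dagger_{j+1}b_j$ then acquires the factor $e^{-i\theta_j}$, with $\theta_j=\phi_j-\phi_{j+1}$ and $j$ taken modulo 4. This is the twist of Ref.~\cite{KH}. The reflections $U_x:x\to-x$ and $U_y:y\to-y$ generate $G=Z_2\times Z_2$.

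\section{Symmetry protection and fractional quantization}\label{sec:quant}

\subsection{Symmetry of the twisted Hamiltonian}

Let $G$ be a finite group of lattice permutations that map the cluster to itself. We write $U_g$ for the corresponding unitaries and $K$ for complex conjugation in the occupation basis. We treat two kinds of symmetry group $\mathcal G$.

(I) Each $g\in G$ is realized either by $U_g$ or by $U_gK$, and $\mathcal G\cong G$. This includes purely unitary groups.

(II) All $U_g$ and $K$ are separately symmetries, and $\mathcal G=G\times\{1,K\}$. This is the time-reversal symmetric case.

For $g\in\mathcal G$, let $\hat g$ be its operator. We put $s(g)=1$ if $\hat g$ is unitary and $s(g)=-1$ otherwise. A model is symmetric if every $\hat g$ commutes with $H_{\rm in}$ and with $H_{\rm out}$. Then
\begin{equation}
\hat gH(\phi)\hat g^{-1}=H(g\phi),\qquad (g\phi)_{gj}=s(g)\phi_j .
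\label{act}
\end{equation}
The action is \emph{free} if no element of $G$ other than the identity fixes a site of the cluster. This holds for the ladder.

\subsection{Criterion for a quantized Berry phase}

A loop $\ell$ is a closed polygon in $X$. We regard it as a sum of oriented segments, so that a retraced segment cancels. If the ground state $\psi$ is unique on $\ell$, its Berry phase is
\begin{equation}
\gamma(\ell)=\oint_\ell A \pmod{2\pi},\qquad A=-i\langle\psi|d\psi\rangle .
\end{equation}
We call $\ell$ \emph{quantized} if $\gamma(\ell)$ takes only finitely many values over all symmetric models for which it is defined.

Equation~(\ref{act}) gives $\gamma(g\ell)=s(g)\gamma(\ell)$. Hence $|\mathcal G|\gamma(\ell)\equiv0$ whenever
\begin{equation}
\ell^\#\equiv\sum_{g\in\mathcal G}s(g)\,g\ell=0 .
\label{bal}
\end{equation}
We call such a loop \emph{balanced}. In the Appendix we show that if $\ell^\#\ne0$, there is a family of symmetric models along which $\gamma(\ell)$ varies continuously. Therefore a loop is quantized if and only if it is balanced. This is result (A).

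\subsection{Upper bound on the fractionalization}\label{sec:upper}

From here on the action is free, unless stated otherwise. Define
\begin{equation}
n={\rm lcm}\,\big\{\,|\rho(S)|\ :\ S\subset G,\ \rho:S\to O(2)\big\},
\label{n}
\end{equation}
where $S$ runs over subgroups and $\rho$ over homomorphisms. In case (I) we require $\det\rho(g)=s(g)$. In case (II) there is no restriction.

A finite subgroup of $O(2)$ is either a rotation group $Z_m$ or a dihedral group $D_m$ of order $2m$, with $D_2=Z_2\times Z_2$. Thus, in case (II), $n$ is the least common multiple of the orders of all cyclic and dihedral quotients of subgroups of $G$. For a purely unitary group, $n$ is the exponent of $G$, that is, the least common multiple of the orders of its elements.

We show that $n\gamma(\ell)\equiv0$ for every balanced loop and every symmetric model.

The images $g\ell$ form a finite graph. Subdivide it so that $\mathcal G$ permutes the edges and never reverses one. Orient the edges compatibly with the action. An element that maps an edge to itself then fixes it pointwise. We call an edge \emph{real} if an antiunitary element fixes it. A real edge satisfies $e^\#=0$.

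On an orbit of nonreal edges with representative $e_0$, the sign $\sigma(ge_0)=s(g)$ is well defined, and $e^\#=\sigma(e)e_0^\#\neq0$. So $\ell=\sum_ek_ee$ is balanced exactly when
\begin{equation}
\sum_{e\in\text{orbit}}k_e\sigma(e)=0
\label{bal2}
\end{equation}
for each orbit of nonreal edges.

Choose a normalized ground state $\psi_x$ at each vertex $x$. Let $T_e$ be the parallel transport along an edge $e$ from $x$ to $y$, and define phases $w$ and $\zeta$ by
\begin{equation}
T_e\psi_x=w(e)\psi_y,\qquad \hat g\psi_x=\zeta(g,x)\psi_{gx}.
\end{equation}
Then $e^{-i\gamma(\ell)}=\prod_ew(e)^{k_e}$. Unitary and antiunitary operators both preserve the condition $\langle\psi|d\psi\rangle=0$. Hence $\hat gT_e=T_{ge}\hat g$, which gives
\begin{equation}
w(ge)=w(e)^{s(g)}\,\zeta(g,y)/\zeta(g,x).
\label{w}
\end{equation}
We claim that the $\psi_x$ can be chosen with two properties.

(i) $\zeta(g,x)^n=1$ for all $g$ and $x$.

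(ii) If an antiunitary $g$ fixes an edge with endpoint $x$, then $n$ is even and $\zeta(g,x)^{n/2}=1$.

Pick one vertex $x$ in each orbit, with stabilizer $\mathcal G_x$, and set $\psi_{hx}=\hat h\psi_x$ for fixed coset representatives $h$. Every $\zeta$ on the orbit is then $\zeta(g',x)^{\pm1}$ with $g'\in\mathcal G_x$, and $g'=h^{-1}gh$ if $g$ fixes $hx$. It is therefore enough to check (i) and (ii) for $\mathcal G_x$.

The ground states at $x$ form a complex line, which we view as a real plane. Unitary elements of $\mathcal G_x$ act on it by rotations and antiunitary elements by reflections. This defines $\rho_x:\mathcal G_x\to O(2)$.

Suppose first that $K\notin\mathcal G_x$, which always holds in case (I). Then $\mathcal G_x$ embeds in $G$, so the order of the image of $\rho_x$ divides $n$. If the image is $Z_m$, then $\zeta^m=1$ and (ii) is empty. If it is $D_m$, choose $\psi_x$ on the axis of one reflection. Then $\zeta^m=1$ and $2m$ divides $n$. Both properties follow.

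Suppose next that $K\in\mathcal G_x$, so that $\mathcal G_x=S\times\{1,K\}$. Choose $K\psi_x=\psi_x$. Then $U_a\psi_x=\eta(a)\psi_x$ for $a\in S$, with $\eta(a)=\pm1$.

An element $U_aK$ can fix an edge only if $a$ has even order. Indeed, the direction $v$ of the edge obeys $v_{aj}=-v_j+c$ for a constant $c$. If all cycles of $a$ are odd, this forces $v_j=c/2$ for every $j$, which is a common shift.

In particular, $n$ is even whenever a real edge exists. There are now three possibilities.
\begin{itemize}
\item If $\eta$ is trivial, all $\zeta$ equal 1.
\item If $4$ divides $|G|$, then $G$ contains $Z_4$ or $D_2$. So $4$ divides $n$, and $\zeta=\pm1$ satisfies (i) and (ii).
\item Otherwise $\eta$ is nontrivial and $|G|\equiv2\pmod4$. The kernel of $\eta$ then has odd order, so $\eta(a)=-1$ for every $a$ of even order. Replacing $\psi_x$ by $i\psi_x$ makes $\zeta(U_aK,x)=1$ for all these $a$. All other $\zeta$ remain $\pm1$, and $n$ is even.
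\end{itemize}
This proves the claim.

For a real edge, Eq.~(\ref{w}) gives $w(e)^2=\zeta(g,y)/\zeta(g,x)$, so $w(e)^n=1$ by (ii). For a nonreal edge, (i) gives $w(e)^n=w(e_0)^{n\sigma(e)}$. These factors cancel on each orbit by Eq.~(\ref{bal2}). We conclude that every quantized loop satisfies
\begin{equation}
\gamma(\ell)\in\frac{2\pi}{n}\mathbb Z .
\label{upper}
\end{equation}

\subsection{Cluster limit and optimal loops}\label{sec:loops}

We now construct loops that attain Eq.~(\ref{upper}). In the cluster limit, $\psi(\phi)=V_\phi\psi(0)$, and the unique ground state has an integer number $M$ of bosons on the cluster. If $\phi$ advances by $2\pi\lambda$ along $\ell$, with $\lambda\in\mathbb Z^N$, then
\begin{equation}
\gamma(\ell)=2\pi\sum_j\lambda_j\langle n_j\rangle .
\label{cl}
\end{equation}
The densities $\langle n_j\rangle$ are invariant under $G$.

Take a pair $(S,\rho)$ from Eq.~(\ref{n}). In case (II), we realize $g\in S$ by $U_g$ if $\det\rho(g)=1$ and by $U_gK$ otherwise. In both cases $\rho(g)$ then acts on an angle $t$ as $t\mapsto s(g)t+c(g)$. Because the action is free, we can choose $\phi^*$ arbitrarily on one site of each $S$ orbit and extend it by
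\begin{equation}
\phi^*_{gj}=s(g)\phi^*_j+c(g)\pmod{2\pi}.
\label{star}
\end{equation}
Then $g\phi^*$ is $\phi^*$ shifted by $-c(g)$, so $S$ fixes the point $\phi^*\in X$.

\emph{Cyclic image $Z_m$.} Choose $g\in S$ with $c(g)=2\pi/m$. Let $p$ be the straight path from $0$ to a real representative of $\phi^*$, and put $\ell=gp-p$. This loop is balanced because $s(g)=1$. Its winding is given by $2\pi\lambda_j=(g\phi^*-\phi^*)_j+2\pi/m$, so that
\begin{equation}
\gamma(\ell)=2\pi M/m\quad\text{in the cluster limit}.
\end{equation}
For any symmetric model, let $\chi(\phi)$ be the ground-state eigenvalue of $\hat g$ at a fixed point $\phi$. The relation $\hat gT_p=T_{gp}\hat g$ gives the familiar formula \cite{Fang2012,Shiozaki2017}
\begin{equation}
e^{i\gamma(\ell)}=\chi(0)/\chi(\phi^*).
\label{cyc}
\end{equation}

\emph{Dihedral image $D_m$.} With a suitable origin of $t$, there are antiunitary $a,b\in S$ with $c(a)=0$ and $c(b)=2\pi/m$. They have even order and generate free actions, so all their cycles have even length. We can therefore choose two real representatives $\phi^a$ and $\phi^b$ of $\phi^*$ for which
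\begin{equation}
\phi^a_{aj}=-\phi^a_j,\qquad \phi^b_{bj}=-\phi^b_j+\frac{2\pi}m
\label{lifts}
\end{equation}
hold exactly, and not only modulo $2\pi$.

The straight path $p_a$ from $0$ to $\phi^a$ is fixed pointwise by $a$. The straight path $p_b$ from $0$ to $\phi^b$ is fixed pointwise in $X$ by $b$. Both are real, so $\ell=p_b-p_a$ is balanced. Its winding is $2\pi\lambda=\phi^b-\phi^a$. Equation~(\ref{lifts}) gives $\sum_j\langle n_j\rangle\phi^a_j=0$ and $\sum_j\langle n_j\rangle\phi_j^b=\pi M/m$. Hence
\begin{equation}
\gamma(\ell)=2\pi M/(2m)\quad\text{in the cluster limit}.
\end{equation}

There is again an eigenvalue formula for any symmetric model. Let $\hat a\psi=\alpha\psi$ and $\hat b\psi=\beta\psi$ at $\phi=0$. The transported states $\psi^a=T_{p_a}\psi$ and $\psi^b=T_{p_b}\psi$ obey $\hat a\psi^a=\alpha\psi^a$, $\hat b\psi^b=\beta\psi^b$ and $\psi^b=e^{-i\gamma}\psi^a$. Thus $\hat b\hat a\psi^a=\bar\alpha\beta e^{-2i\gamma}\psi^a$, whereas $\hat b\hat a\psi=\bar\alpha\beta\psi$. With $\chi$ the eigenvalue of the unitary $\hat b\hat a$,
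\begin{equation}
e^{2i\gamma(\ell)}=\chi(0)/\chi(\phi^*).
\label{dih}
\end{equation}
The dihedral Berry phase factor is a square root of an eigenvalue ratio. This explains how its order can exceed that of every group element.

Finally, let $m_1,m_2,\dots$ be the orders appearing in Eq.~(\ref{n}). There are integers $k_i$ with $\sum_ik_i/m_i=1/n$. The same combination of the loops above is balanced and gives
\begin{equation}
\gamma=2\pi M/n\quad\text{in the cluster limit}.
\label{attain}
\end{equation}
All values of $M$ occur, for example for free bosons with negative all-to-all hopping on the cluster. The value persists under symmetric deformations as long as the ground state stays unique on the loop. Equations~(\ref{upper}) and (\ref{attain}) show that the finest quantization is exactly $Z_n$. This is result (B).

\subsection{Examples}

\begin{table}[t]
\caption{Order $n$ of the finest quantized Berry phase for a free action of $G$. The corrected phase of Sec.~\ref{sec:corr} has order $|G|$ in every row.}
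\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$G$ & $|G|$ & unitary only & with $K$\\ \hline
$Z_Q$ & $Q$ & $Q$ & $Q$\\
$Z_2\times Z_2$ (ladder) & 4 & 2 & 4\\
$D_4\cong C_{4v}$ & 8 & 4 & 8\\
$D_6\cong C_{6v}$ & 12 & 6 & 12\\
$Z_2^3\cong D_{2h}$ & 8 & 2 & 4\\
$Z_4\times Z_2\cong C_{4h}$ & 8 & 4 & 4\\
$Z_3\times Z_3$ & 9 & 3 & 3\\
$T$ (tetrahedral) & 12 & 6 & 12\\
$O$ (octahedral) & 24 & 12 & 24\\
$O_h$ & 48 & 12 & 24\\
$I$ (icosahedral) & 60 & 30 & 60\\
\end{tabular}
\end{ruledtabular}
\end{table}

In case (II), $n=|G|$ if and only if every Sylow subgroup of $G$ is cyclic or dihedral. For sufficiency, take $S$ to be each Sylow subgroup in turn. Conversely, if $n=|G|$, then for each prime $p$ some image $\rho(S)$ has the full $p$ part of $|G|$. Its Sylow $p$-subgroup is then isomorphic to that of $G$, and it is a subgroup of $O(2)$. Table~\ref{tab} lists some values.

For the ladder, take $a=U_yK$, $b=U_xK$, $m=2$ and
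\begin{equation}
\phi^a=\tfrac\pi4(-3,3,1,-1),\qquad \phi^b=\tfrac\pi4(5,3,1,-1).
\label{KHloop}
\end{equation}
In link variables, $p_b$ is $(t,t,t,-3t)$ and $p_a$ is $(-3t,t,t,t)$, with $0\le t\le\pi/2$. This is the loop $\ell_{0G1}$ of Ref.~\cite{KH}, and we denote its Berry phase by $\gamma_0$. By Eq.~(\ref{upper}), no loop in $X$ improves on its $Z_4$ quantization. With unitary reflections alone, no loop improves on $Z_2$.

More generally, take a ring of $2m$ sites with two alternating bond strengths, and the reflections $a:j\mapsto3-j$ and $b:j\mapsto1-j$ combined with $K$. Then
\begin{equation}
\phi^b_j=\frac\pi m\Big(m+\frac32-j\Big),\qquad
\phi^a_j=\phi^b_j-2\pi\delta_{j1}
\end{equation}
satisfy Eq.~(\ref{lifts}) and give a $Z_{2m}$ Berry phase. The rotation group $D_4$ permutes the eight corners of a cube freely and transitively. A cubic cell with tetragonal symmetry and real hopping therefore has a $Z_8$ Berry phase. With only the three mirror planes and $K$, the limit is $Z_4$.

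If the action is not free, the construction applies to every subgroup that acts freely. There is also a general estimate. For unitary $g$, let $d_g$ be the greatest common divisor of its cycle lengths on the cluster, and put $n_0={\rm lcm}_g\,d_g$. The cyclic loop only needs $m$ to divide all cycle lengths of $g$, so the cluster value $2\pi M/n_0$ is always attained.

Conversely, Eq.~(\ref{bal}) implies that $\lambda$ has the same average $\bar\lambda$ on every orbit, so the cluster value is $2\pi M\bar\lambda$. Take one boson in the uniform state. At a fixed point of a unitary $g$, its eigenvalue is a $d_g$th root of unity. The gauge choice of Sec.~\ref{sec:upper} then gives (i) with $n_0$ in place of $n$. Equation~(\ref{w}) yields $n_0\bar\lambda\in\mathbb Z$ for a unitary group and $2n_0\bar\lambda\in\mathbb Z$ in general. Thus unitary symmetry resolves $M$ exactly modulo $n_0$, and antiunitary symmetry can at most double this modulus.

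\subsection{Flux-corrected Berry phase}\label{sec:corr}

The cases with $n<|G|$ can be repaired by using the Berry curvature $F=dA$. Here $\mathcal G$ is arbitrary and the action need not be free. Let the cluster consist of orbits of sizes $N_\alpha$ with representatives $j_\alpha$, and put $d=\gcd_\alpha N_\alpha$.

Let $\ell_j$ be the loop on which only $\phi_j$ winds once. Since $g\ell_j=s(g)\ell_{gj}$, the phase $\gamma(\ell_j)$ is constant on each orbit.

Let $v_j\in\mathbb R^N$ have its first $j$ entries equal to $2\pi$ and the others zero. Modulo common shifts, $v_N=v_0=0$. Let $v_*$ be the average of $v_1,\dots,v_N$, and let $\Delta_j$ be the oriented triangle $(v_*,v_{j-1},v_j)$. The surface $D=\sum_j\Delta_j$ has boundary $\sum_j\ell_j$ in $X$. If the ground state is unique on $D$, we define
\begin{equation}
\hat\gamma=\sum_\alpha\frac{N_\alpha}{d}\,\gamma(\ell_{j_\alpha})-\frac1d\int_DF\pmod{2\pi}.
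\label{hat}
\end{equation}
Stokes' theorem gives $\sum_j\gamma(\ell_j)\equiv\int_DF$, and hence
\begin{equation}
\hat\gamma\in\frac{2\pi}{d}\mathbb Z .
\end{equation}
In the cluster limit $F=0$, and Eq.~(\ref{cl}) gives $\hat\gamma=2\pi M/d$. For a free action, $d=|G|$.

The modulus $d$ cannot be improved. Let $B_\alpha$ be the isometry that raises every occupation number on the orbit $\alpha$ by one. It commutes with all $\hat g$, and it commutes with $V_\phi$ up to a phase. The twisted families built on a cluster state $\Psi$ and on $B_\alpha\Psi$ therefore have the same Berry phases, curvature and symmetry eigenvalues. No invariant made from these data distinguishes $M$ from $M+N_\alpha$. This is result (C).

For the ladder, $\hat\gamma=\gamma(\ell_1)-\frac14\int_DF$ is a $Z_4$ invariant that needs only $U_x$ and $U_y$. If the symmetries $U_xK$ and $U_yK$ are present and the ground state is unique on $D$, it reduces to $\gamma_0$. Indeed, $U_xK$ maps $\Delta_1$ to $-\Delta_4$ and $\Delta_2$ to $-\Delta_3$, while $U_yK$ maps $\Delta_1$ to $-\Delta_2$. Both reverse the sign of $F$, so the four triangles carry equal flux. Since $\partial\Delta_1=\ell_1-(p_b-p_a)$, we obtain $\hat\gamma=\gamma_0$.

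\section{Bulk content of the $Z_4$ Berry phase}\label{sec:ladder}

A quantized Berry phase is constant as long as the ground state stays unique on the whole loop. A bulk invariant must be constant under the weaker condition that the \emph{untwisted} gap stays open. We now compare the two conditions for the ladder.

\subsection{Relation to the Zak phase}

By Eq.~(\ref{dih}), $e^{2i\gamma_0}$ is the ratio of the eigenvalues of the inversion $U_xU_y$ at $\theta=0$ and at $\theta=(\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2)$. The inversion exchanges $\theta_1\leftrightarrow\theta_3$ and $\theta_2\leftrightarrow\theta_4$. It therefore fixes the segment
\begin{equation}
\theta=(\tfrac\pi2-t,\tfrac\pi2+t,\tfrac\pi2-t,\tfrac\pi2+t),\quad 0\le t\le\tfrac\pi2 ,
\label{seg}
\end{equation}
which ends at $(0,\pi,0,\pi)$.

This endpoint lies on the circle $(0,t,0,-t)$, which is the ordinary twisted boundary condition. The Berry phase $\gamma_{\rm Zak}$ on that circle is the many-body Zak phase, the standard measure of bulk polarization \cite{Zak1989,WO2018}. By Eq.~(\ref{cyc}), $e^{i\gamma_{\rm Zak}}$ is the ratio of the inversion eigenvalues at $\theta=0$ and at $(0,\pi,0,\pi)$.

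Suppose that the ground state is unique on both loops and on the segment (\ref{seg}). Its inversion eigenvalue is then constant on the segment, and
\begin{equation}
2\gamma_0\equiv\gamma_{\rm Zak}\pmod{2\pi}.
\label{zak}
\end{equation}
The next two examples show that the remaining information, the distinction between $\gamma_0$ and $\gamma_0+\pi$, is not a bulk property.

\subsection{Half-filled case}

Take Eq.~(\ref{BHM}) with $\bar n=1/2$ and $U_{in}=U>8$. This includes the value $U=20$ used in Ref.~\cite{KH}. Consider the path
\begin{equation}
J_h=0,\quad J_v=\tau,\quad J_{\rm int}=1-\tau,\qquad 0\le\tau\le1 .
\label{path}
\end{equation}
It moves charge along the mirror line of the ladder, in the spirit of Ref.~\cite{Song2017}. The untwisted Hamiltonian is a sum over decoupled B plaquettes.

Let $h$ be the Hamiltonian of one B plaquette, holding $q$ bosons. Its hopping energy is at least $-q$. A rung with $k$ bosons has interaction energy at least $Uk(k-1)/4$. Therefore
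\begin{align}
h'&\equiv h+q-\frac U4(q-2)\nonumber\\
&\ge\frac U4\sum_{\rm rungs}(k-1)^2\ge\frac U4|q-2| .
\end{align}
At fixed total particle number, replacing $h$ by $h'$ only adds a constant. For $q=2$, a trial state with one localized boson on each rung has $\langle h'\rangle=2$. Every plaquette with $q\neq2$ thus costs at least $U/4-2>0$.

The lowest level with $q=2$ is simple for all $\tau$:
\begin{itemize}
\item For $0<\tau<1$, this is the Perron-Frobenius theorem.
\item For $\tau=1$, one bonding boson on each rung has energy $-2$. Two bosons on the same rung have energy at least $-2+U/2$.
\item For $\tau=0$, each leg conserves its particle number. With one boson per leg, the ground state is unique and has contact interaction $U/2$. Two bosons on the same leg have the same hopping and the larger contact interaction $U$, and so a strictly higher energy.
\end{itemize}
By continuity, the gap in this sector has a minimum $\delta>0$ on $0\le\tau\le1$. The ladder therefore has a unique ground state with gap at least $\min(\delta,U/4-2)$, for every $L$ and along the whole path.

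At $\tau=0$, all twisted links have zero amplitude, so $\gamma_0=0$. At $\tau=1$, the system is in the cluster limit with $M=2$, so $\gamma_0=\pi$. The same estimates, with $J_h$ and $J_{\rm int}$ exchanged, connect this point to the A-plaquette state with $J_h>0$. The two values $0$ and $\pi$ thus occur in one symmetric bulk phase.

\subsection{Quarter- and three-quarter-filled cases}

Take hard-core bosons with $U_{in}=0$, $J_h=0$ and $J_v=J_{\rm int}=1$. Add a hopping $-J_d$ on both diagonals of each B plaquette, with $|J_d|\le0.04$. All symmetries are preserved. The twist affects only the two B plaquettes adjacent to the origin, each through the phase $\vartheta=\theta_1$ or $\theta_3$ on one rung.

Let first $J_d=0$, $|\vartheta|\le\pi$ and $r=\cos(\vartheta/4)$. The Jordan-Wigner transformation gives the lowest plaquette energies for $q=0,\dots,4$ as
\begin{equation}
E_q=0,\ -2r,\ -2\sqrt2\,r,\ -2r,\ 0 .
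\end{equation}
Since $1/\sqrt2\le r\le1$, the quantity $E_q+q$ is smallest at $q=1$, with a margin of at least $3-2\sqrt2>0.17$. The diagonal hopping has norm at most $2|J_d|$, so a margin of $0.01$ remains. At $\bar n=1/4$, the ground state therefore has one boson on each B plaquette, for every twist.

Use the orbitals that are even or odd under $U_y$ on each rung, ordered as (untwisted even, twisted even, twisted odd, untwisted odd). After a constant rephasing of the odd orbitals, the one-boson Hamiltonian is
\begin{equation}
-\begin{pmatrix}
1&1+J_d&0&0\\
1+J_d&\cos\vartheta&\sin\vartheta&0\\
0&\sin\vartheta&-\cos\vartheta&1-J_d\\
0&0&1-J_d&-1
\end{pmatrix}.
\end{equation}
For $\sin\vartheta\ne0$, this tridiagonal matrix has nonzero off-diagonal entries, so its spectrum is simple. At $\vartheta=0$, the ground state is even and the gap is $2+2J_d$. At $\vartheta=\pi$, the lowest even and odd levels are
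\begin{equation}
-\sqrt{1+(1+J_d)^2},\qquad-\sqrt{1+(1-J_d)^2}.
\end{equation}
For $J_d\neq0$, the ground state is thus unique for all $\vartheta$, and its parity at $\vartheta=\pi$ is the sign of $J_d$.

Along the loop (\ref{KHloop}), $\theta_1$ makes one full turn, while $\theta_3$ goes to $\pi/2$ and returns. The reflection $U_y$ maps $\vartheta$ to $-\vartheta$. Equation~(\ref{cyc}), applied to the left plaquette, then gives
\begin{equation}
\gamma_0=\begin{cases}0,&J_d>0,\\ \pi,&J_d<0.\end{cases}
\end{equation}
The untwisted gap is at least $0.01$ for all $L$ and all $|J_d|\le0.04$, including $J_d=0$.

The antiunitary particle-hole transformation $b\leftrightarrow b^\dagger$ leaves this $H(\phi)$ invariant and reverses the sign of $\gamma_0$. The same statements therefore hold at $\bar n=3/4$. This completes result (D).

These examples do not conflict with the quantization proved in Ref.~\cite{KH}, since the gap closes at a nonzero twist. They do affect its interpretation. There, $\gamma_0=\pi$ at $\bar n=1/2$ is taken to signal a bulk SPT phase, and a plateau with $\gamma_0=\pi$ at $\bar n=3/4$ is taken to be a separate intermediate phase. At both densities, the value $\pi$ occurs in decoupled clusters that are adiabatically connected to a state with $\gamma_0=0$. The plateau alone is therefore not evidence of a new phase. We have not determined the bulk gap at the soft-core parameters where it was observed.

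\section{Conclusion}\label{sec:concl}

We have determined which loops of a locally twisted bosonic cluster have symmetry-quantized Berry phases. For every free action of a finite group, we have found the finest quantization and a loop that attains it. Only cyclic and dihedral quotients of subgroups contribute. The $Z_4$ Berry phase of the ladder belongs to the dihedral series $Z_{2m}$, and it is optimal for its symmetry. A flux correction extends the quantization to the full order of any group and removes the need for time reversal.

For the ladder, at most the value of $\gamma_0$ modulo $\pi$ is a bulk invariant, and Eq.~(\ref{zak}) relates it to the Zak phase. A jump of a local Berry phase should therefore be checked against the untwisted gap before it is read as a phase transition.

Two questions remain. For nonfree actions with antiunitary symmetry, we have fixed the resolution of the cluster charge only up to a factor of two. Symmetries that include gauge phases or particle-hole conjugation act differently on the twist torus and need a separate analysis.

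\appendix
\section*{Appendix: Loops that are not balanced}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We show that a quantized loop has $\ell^\#=0$. Consider $M$ bosons on the cluster, with the other sites empty and decoupled. Let $\Omega$ be the normalized equal-weight sum of all occupation states $|\nu\rangle$. It is invariant under $K$ and under all permutations.

For a Hermitian operator $Y_0$ on this space, take
\begin{equation}
H_{\rm in}=-|\Omega\rangle\langle\Omega|,\quad
H_{\rm out}=\epsilon Y,\quad Y=\sum_{g\in\mathcal G}\hat g^{-1}Y_0\hat g .
\end{equation}
This model is symmetric. For small $\epsilon$, its ground state is unique on all of $X$ and is given by $V_\phi[\Omega+\epsilon u+O(\epsilon^2)]$, where
\begin{equation}
u=-(1-|\Omega\rangle\langle\Omega|)V_\phi^\dagger YV_\phi\Omega .
\end{equation}
Using $\langle\Omega|u\rangle=0$ and $\langle\Omega|n_j|\Omega\rangle=M/N$, we find $\partial_\epsilon\gamma(\ell)|_{\epsilon=0}=-2\int_\ell\omega_Y$, with
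\begin{equation}
\omega_Y=\sum_j{\rm Re}\,\langle\Omega|(n_j-\tfrac MN)V_\phi^\dagger YV_\phi|\Omega\rangle\,d\phi_j .
\end{equation}
The coefficients sum to zero, so $\omega_Y$ is a one-form on $X$. Equation~(\ref{act}) and the invariance of $\Omega$ give $\int_\ell\omega_{\hat g^{-1}Y_0\hat g}=s(g)\int_{g\ell}\omega_{Y_0}$. Hence
\begin{equation}
\partial_\epsilon\gamma(\ell)\big|_{\epsilon=0}=-2\int_{\ell^\#}\omega_{Y_0}.
\label{der}
\end{equation}
If $\ell$ is quantized, this vanishes for all $M$ and $Y_0$.

Choose $Y_0=z|\nu\rangle\langle\nu'|+{\rm h.c.}$ with $z\in\mathbb C$, and put $k=\nu'-\nu$. Then
\begin{equation}
\omega_{Y_0}=\kappa\,{\rm Re}(ze^{ik\cdot\phi})\sum_j\big(\nu_j+\nu'_j-\tfrac{2M}N\big)d\phi_j ,
\end{equation}
where $1/\kappa$ is the number of occupation states. Every $k\in\mathbb Z^N$ with $\sum_jk_j=0$ arises from some pair $(\nu,\nu')$.

Starting from such a pair, add one boson to both configurations, either at site $i$ or at site $j$. The two resulting forms belong to the same $M$ and differ by $2\kappa\,{\rm Re}(ze^{ik\cdot\phi})(d\phi_i-d\phi_j)$. Equation~(\ref{der}) thus implies
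\begin{equation}
\int_{\ell^\#}e^{ik\cdot\phi}(d\phi_i-d\phi_j)=0
\end{equation}
for all $k$, $i$ and $j$.

Linear combinations of these forms approximate every continuous one-form on $X$ uniformly. So every continuous one-form integrates to zero over $\ell^\#$. Taking a form supported near the midpoint of a single edge shows that the coefficient of that edge vanishes. Therefore $\ell^\#=0$.

\end{document}
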